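\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bd}{\mathbf{d}}

\title[The dimension of $\omega_n$]{The dimension of $\omega_n$:\\
from cones and free sets to the theorems of Mitchell and Bergfalk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitchell proved that a linear order of cofinality $\aleph_n$ has cohomological dimension $n+1$. Bergfalk strengthened this result and characterized $\omega_n$ as the first ordinal without a tail-acyclic simplicial complex of dimension $n$. We give a short proof of both theorems, for all linear orders at once. The complexes are built by attaching one cone for each vertex. The obstruction comes from an ordered variant of Kuratowski's free set theorem, together with the fact that $n+1$ vertices carry no nonzero $n$-cycle.
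\end{abstract}

\subjclass[2020]{03E05, 18G20}
\keywords{cohomological dimension, tail-acyclic simplicial complex, free set theorem, derived limit}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of Mitchell from 1972 says that the derived limits of inverse systems can tell the cardinals $\aleph_n$ apart. If a linear order has cofinality $\aleph_n$, then $\lim^{n+1}$ is the last derived limit which does not vanish identically on the systems of abelian groups that it indexes \cite{Mit72}. The upper bound here is due to Goblot \cite{Gob}, and the lower bound adapts an argument of Osofsky \cite{Oso}. In \cite{Ber}, Bergfalk reproved the theorem, showed that the projective system governing it has a basis of boundaries of simplices, and gave the result a geometric form.

\begin{theorem}[Bergfalk]
For each integer $n\geq 1$, every ordinal below $\omega_n$ carries an $n$-dimensional tail-acyclic simplicial complex, and $\omega_n$ carries none.
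\end{theorem}

\noindent Such a complex has a complete $(n-1)$-skeleton, and its restriction to each tail of the ordinal has vanishing reduced homology.

The purpose of this note is to give a short proof of these results. It has two independent halves.

For existence, Bergfalk defines a basis by compounding $C$-sequences and then verifies independence and spanning case by case. We instead add the vertices one at a time, each as the apex of a cone over an acyclic complex of one dimension less. This operation preserves acyclicity, so no computation with chains is needed.

The greater change is in the other half. Both Mitchell and Bergfalk argue by induction on a homological statement, turning a splitting or trivialization in one degree into another in the degree below. Our induction involves no algebra. It concerns a map sending finite sets to finite sets, and it collapses the whole order onto $n+2$ suitably chosen points. On those points, a splitting would force the boundary of a simplex to be zero, by the one-line computation (\ref{punch}). We use no clubs, stationary sets, coherent families, or invariance of derived limits under passage to cofinal subsets. Nor do cofinalities $\aleph_\omega$ and above form a separate case.

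The ingredients have classical sources: the first induction follows the pattern of Goblot's theorem, the second follows that of Kuratowski's free set theorem \cite{Kur}, and the last step is a form of the chain-level proof of Sperner's lemma \cite{Spe}.

Section \ref{background} fixes notation. Section \ref{tail} states the full theorem and reduces it to two propositions, which are proved in Sections \ref{cones} and \ref{free}. Section \ref{conclusion} comments on the scope of the method, and an appendix compares it with earlier arguments. We work in $\mathsf{ZFC}$ and use no result of \cite{Ber}, \cite{Gob} or \cite{Mit72}.

\section{Background material and conventions}\label{background}

Throughout, $X$ is a nonempty linear order, and $X_a=\{x\in X\mid x\geq a\}$ is its \emph{tail} at $a\in X$. The cofinality $\cf(X)$ is the least size of a cofinal subset; it is $1$ if $X$ has a maximum and infinite otherwise. Recall that $X$ has a cofinal well-ordered subset of type $\cf(X)$, and that any subset of size less than $\cf(X)$ has a strict upper bound. We write $[V]^k$ and $[V]^{<k}$ for the families of subsets of $V$ of size $k$ and of size less than $k$.

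\subsection{Simplicial complexes}

A \emph{complex on $V$} is a nonempty family $K$ of finite subsets of $V$, its \emph{faces}, which is closed under taking subsets. Its restriction $K|W$ consists of the faces contained in $W$. The \emph{cone} on $K$ with apex $x$ is
\[
x*K=K\cup\{\sigma\cup\{x\}\mid\sigma\in K\};
\]
we allow $x$ to be a vertex of $K$ already.

We use augmented oriented chains. Thus $C_k(K)$, for $k\geq -1$, is the free abelian group with one generator $\langle\sigma\rangle$ for each face $\sigma$ of size $k+1$, with vertices listed in increasing order. The boundary is $d\langle\sigma\rangle=\sum_i(-1)^i\langle\sigma^i\rangle$, where $\sigma^i$ omits the $i^{\mathrm{th}}$ vertex. Call $K$ \emph{acyclic} if this chain complex is exact. We need three textbook facts:
\begin{enumerate}[(A)]
\item Cones are acyclic.
\item If $K$, $K'$ and $K\cap K'$ are acyclic, then so is $K\cup K'$ (Mayer--Vietoris).
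\item The union of a nonempty $\subseteq$-increasing family of acyclic complexes is acyclic.
\end{enumerate}
Write $P_k(V)$ for the group of $k$-chains of the complex of all finite subsets of $V$. Any function $\pi:V\to W$ induces homomorphisms $\pi_*:P_k(V)\to P_k(W)$ commuting with $d$. They send $\langle v_0,\dots,v_k\rangle$ to $\langle\pi(v_0),\dots,\pi(v_k)\rangle$, where as usual a permutation of the entries acts by its sign and a repeated entry gives $0$.

\subsection{Free and projective inverse systems}

Let $\bP_k=\bP_k(X)$ be the inverse system over $X$ whose term at $a$ is $P_k(X_a)$ and whose bonding maps are the inclusions. Then $\bP_{-1}$ is the constant system $\Z$, and by (A) the boundary maps form an exact sequence
\begin{equation}\label{res}
\cdots\longrightarrow\bP_2\xrightarrow{\ \bd_2\ }\bP_1\xrightarrow{\ \bd_1\ }\bP_0\xrightarrow{\ \bd_0\ }\bP_{-1}\longrightarrow\mathbf{0}.
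\end{equation}

An inverse system $\mathbf{A}=(A_a)_{a\in X}$ of abelian groups is \emph{free} on elements $b_j\in A_{a_j}$ if, for every $a$, the images in $A_a$ of those $b_j$ with $a_j\geq a$ form a basis of $A_a$. A morphism out of such a system may be prescribed arbitrarily on the $b_j$, so free systems are projective. For $k\geq 0$, the system $\bP_k$ is free on the elements $\langle\sigma\rangle\in P_k(X_{\min\sigma})$. Hence (\ref{res}) is a projective resolution of $\bP_{-1}$.

The \emph{cohomological dimension} $\cd(X)$ is the supremum of those $k$ such that $\lim^k\mathbf{A}\neq 0$ for some $\mathbf{A}$ over $X$. Since $\lim=\mathrm{Hom}(\bP_{-1},\,\cdot\,)$, we have $\lim^k=\mathrm{Ext}^k(\bP_{-1},\,\cdot\,)$; see \cite[\S12.2]{Mar}. Dimension shifting along (\ref{res}) gives $\lim^{n+j}\mathbf{A}\cong\mathrm{Ext}^j(\bd_n\bP_n,\mathbf{A})$ for $j\geq1$. Therefore
\begin{equation}\label{cd}
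\cd(X)\leq n\quad\text{if and only if}\quad\bd_n\bP_n\text{ is projective.}
\end{equation}

\section{Tail-acyclic simplicial complexes}\label{tail}

\begin{defin}
Let $n\geq 0$. A complex $G$ on $X$ is a \emph{tail-acyclic $n$-complex} if every subset of $X$ of size at most $n$ is a face, no face has size greater than $n+1$, and $G|X_a$ is acyclic for every $a\in X$.
\end{defin}

For ordinals and $n\geq1$ this is the notion of \cite[\S3]{Ber}.\footnote{If $X$ has more than $n$ elements then $G$ has dimension exactly $n$, since the boundary of an $(n+1)$-element set is a nonzero cycle and must bound in $G$. For the ordinals $\gamma\leq n$, the term ``$n$-dimensional'' in Bergfalk's theorem has to be read as ``of dimension at most $n$''; the case $\gamma=0$ is vacuous.} We allow $n=0$ in order to start an induction; in that case not every point of $X$ need be a vertex.

\begin{thm}\label{main}
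For any nonempty linear order $X$ and integer $n\geq0$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\cf(X)<\aleph_n$.
\item There is a tail-acyclic $n$-complex on $X$.
\item $\bd_n\bP_n$ is free on $\{d\langle\sigma\rangle\mid\sigma\in B\}$ for some $B\subseteq[X]^{n+1}$.
\item $\bd_n\bP_n$ is free.
\item $\bd_n\bP_n$ is projective.
\end{enumerate}
\end{thm}

Since $\omega_n$ is the first ordinal of cofinality at least $\aleph_n$, this contains the theorem of the introduction, along with its algebraic form: $\omega_n$ is the first ordinal at which $\bd_n\bP_n$ fails to be free. By (\ref{cd}), it also contains Mitchell's theorem:

\begin{cor}
If $X$ has a maximum then $\cd(X)=0$. If $\cf(X)=\aleph_k$ with $k$ finite then $\cd(X)=k+1$. If $\cf(X)\geq\aleph_\omega$ then $\cd(X)=\infty$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is Proposition \ref{exists} below.

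For (ii)$\Rightarrow$(iii), let $G$ be a tail-acyclic $n$-complex, let $B=G\cap[X]^{n+1}$, and fix $a\in X$. As $G|X_a$ is acyclic and has no nonzero $(n+1)$-chains, $d$ maps $C_n(G|X_a)$ isomorphically onto the group of cycles in $C_{n-1}(G|X_a)=P_{n-1}(X_a)$. By (\ref{res}) that group is $dP_n(X_a)$. So the elements $d\langle\sigma\rangle$ with $\sigma\in B$ and $\min\sigma\geq a$ form a basis of $dP_n(X_a)$, as required.

The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are immediate.

For (v)$\Rightarrow$(i), let $\mathbf{s}$ be a section of the epimorphism $\bd_n:\bP_n\to\bd_n\bP_n$. Then $\mathbf{r}=\mathbf{id}-\mathbf{s}\,\bd_n$ satisfies $\bd_n\mathbf{r}=0$ and $\mathbf{r}\,\bd_{n+1}=\bd_{n+1}$. By Proposition \ref{noretract} below, this forces $\cf(X)<\aleph_n$.
\end{proof}

\section{Bases from cones}\label{cones}

\begin{prop}\label{exists}
If $\cf(X)<\aleph_n$ then there is a tail-acyclic $n$-complex on $X$.
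\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=0$ then $X$ has a maximum, and the complex with that single vertex will do.

Let $n>0$. Fix a cofinal well-ordered $C\subseteq X$ of type at most $\omega_{n-1}$. Choose a well-ordering $\prec$ of $X$ which begins with $C$, in its given order, and put $V_x=\{y\mid y\prec x\}$. (Tails always refer to the original order.) For each $x\in X$ we choose a complex $L_x$ on $V_x$ such that
\begin{enumerate}[(a)]
\item $[V_x]^{<n}\subseteq L_x\subseteq[V_x]^{<n+1}$, and
\item $L_x|X_a$ is acyclic whenever $a\leq x$ and $V_x\cap X_a\neq\varnothing$.
\end{enumerate}

\noindent\underline{Case 1}: $x\in C$. If $V_x$ is empty, let $L_x=\{\varnothing\}$. Otherwise $V_x$ is a nonempty proper initial segment of $C$, so it has size less than $\aleph_{n-1}$. By the induction hypothesis it carries a tail-acyclic $(n-1)$-complex $L_x$. Condition (b) holds because any nonempty $V_x\cap X_a$ has a least element, and is therefore a tail of $V_x$.

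\smallskip
\noindent\underline{Case 2}: $x\notin C$. Pick $c\in C$ with $c>x$. Then $c\in V_x$, and we let $L_x=c*[V_x]^{<n}$. For $a\leq x$, the restriction $L_x|X_a$ is still a cone with apex $c$, so (b) holds by (A).

\smallskip
Now let
\[
G=\bigcup_{x\in X}x*L_x .
\]
By (a), no face of $G$ has size greater than $n+1$, and any nonempty set of size at most $n$ lies in $x*L_x$, where $x$ is its $\prec$-last element. A face of size $n+1$ must contain the apex of any cone $x*L_x$ in which it lies. So the faces of $G$ with $\prec$-last element $x$ are exactly the sets $\sigma\cup\{x\}$ with $\sigma\in L_x$.

Fix $a\in X$. For $x\in X_a$, let $G_{\prec x}$ and $G_{\preceq x}$ be the restrictions of $G|X_a$ to $V_x$ and to $V_x\cup\{x\}$. By the preceding paragraph,
\[
G_{\preceq x}=G_{\prec x}\cup\big(x*(L_x|X_a)\big)
\qquad\text{and}\qquad
G_{\prec x}\cap\big(x*(L_x|X_a)\big)=L_x|X_a .
\]
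We check by $\prec$-induction on $x\in X_a$ that $G_{\preceq x}$ is acyclic. For the first $x$ it is a single vertex. For any later $x$, the complex $G_{\prec x}$ is acyclic by (C), and $L_x|X_a$ is acyclic by (b), so $G_{\preceq x}$ is acyclic by (A) and (B). By (C) once more, $G|X_a$ is acyclic.
\end{proof}

\begin{exa}
When $n=1$, the graph $G$ is a path through $C$, with every other point of $X$ joined to one point of $C$ above it. Such a graph already appears in \cite[\S3]{Ber}.
\end{exa}

\section{Nontriviality from free sets}\label{free}

\subsection{An ordered free set lemma}

A set $\tau$ is \emph{free} for a set mapping $F$ if $v\notin F(\tau\setminus\{v\})$ for each $v\in\tau$. We need more: a partition of $X$ into classes, one for each $v\in\tau$, such that $F(\tau\setminus\{v\})$ misses the whole class of $v$. These classes are the fibers of the map $\pi$ below.

\begin{lem}\label{freeset}
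Suppose that $\cf(X)\geq\aleph_n$ and that $F$ assigns to each $\sigma\in[X]^{n+1}$ a finite subset of $X_{\min\sigma}$. Then there are $\tau\in[X]^{n+2}$ and a map $\pi:X\to\tau$, equal to the identity on $\tau$, such that
\[
\pi[F(\sigma)]\subseteq\sigma\quad\text{for every }\sigma\in[\tau]^{n+1}.
\]
\end{lem}

\begin{proof}
We argue by induction on $n$. If $n=0$ then $X$ has no maximum. Take any $u$, and take $v$ strictly above $u$ and all of $F(\{u\})$. Let $\tau=\{u,v\}$, and let $\pi$ send $X_v$ to $v$ and everything else to $u$. This works because $F(\{v\})\subseteq X_v$.

Let $n>0$. Every subset of $X$ of size at most $\aleph_{n-1}$ has a strict upper bound. So we may recursively choose an increasing sequence $(y_\xi)_{\xi\leq\omega_{n-1}}$ in which each $y_\xi$ lies above all of $F(\sigma)$ for every $(n+1)$-element set $\sigma$ of earlier terms. Let $w$ be the last term and $Y$ the set of all the others; then $\cf(Y)=\aleph_{n-1}$. Define $\rho:X\to Y\cup\{w\}$ by rounding up:
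\[
\rho(x)=\begin{cases}\min(Y\cap X_x)&\text{if }Y\cap X_x\neq\varnothing,\\ w&\text{otherwise.}\end{cases}
\]
This map is the identity on $Y\cup\{w\}$. As $Y$ has no last element, our choice of sequence ensures that
\begin{equation}\label{closed}
\rho[F(\sigma)]\subseteq Y\quad\text{for every }\sigma\in[Y]^{n+1}.
\end{equation}

For $\sigma'\in[Y]^n$ put
\[
F'(\sigma')=Y\cap\rho[F(\sigma'\cup\{w\})].
\]
This is a finite subset of $Y_{\min\sigma'}$, since $\min(\sigma'\cup\{w\})=\min\sigma'$ and since $\rho(x)\geq x$ whenever $\rho(x)\in Y$. The induction hypothesis, applied to $Y$ and $F'$, yields $\tau'\in[Y]^{n+1}$ and $\pi':Y\to\tau'$. Extend $\pi'$ by $\pi'(w)=w$, and let
\[
\tau=\tau'\cup\{w\},\qquad\pi=\pi'\circ\rho .
\]
Then $\pi$ is the identity on $\tau$. Let $\sigma\in[\tau]^{n+1}$. If $\sigma=\tau'$ then $\pi[F(\sigma)]\subseteq\pi'[Y]=\sigma$ by (\ref{closed}). Otherwise $\sigma=\sigma'\cup\{w\}$ for some $\sigma'\in[\tau']^n$, and $\pi[F(\sigma)]\subseteq\pi'[F'(\sigma')]\cup\{w\}\subseteq\sigma$.
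\end{proof}

\subsection{The lower bound}

\begin{prop}\label{noretract}
If $\cf(X)\geq\aleph_n$ then no morphism $\mathbf{r}:\bP_n\to\bP_n$ satisfies both $\bd_n\mathbf{r}=0$ and $\mathbf{r}\,\bd_{n+1}=\bd_{n+1}$.
\end{prop}

\begin{proof}
Suppose that $\mathbf{r}$ does. The bonding maps are inclusions, so the components of $\mathbf{r}$ are the restrictions of a single endomorphism $r$ of $P_n(X)=\bigcup_aP_n(X_a)$. For each $\sigma\in[X]^{n+1}$, the chain $r\langle\sigma\rangle$ is a cycle in $P_n(X_{\min\sigma})$. Let $F(\sigma)$ be the finite set of vertices occurring in it, and take $\tau$ and $\pi$ as in Lemma \ref{freeset}.

For $\sigma\in[\tau]^{n+1}$, the chain $\pi_*r\langle\sigma\rangle$ is a cycle lying in $P_n(\sigma)=\Z\langle\sigma\rangle$. The only such cycle is $0$. Since $\pi$ fixes $\tau$ pointwise and $r$ fixes boundaries,
\begin{equation}\label{punch}
d\langle\tau\rangle=\pi_*\,d\langle\tau\rangle=\pi_*\,r\,d\langle\tau\rangle=\sum_{i=0}^{n+1}(-1)^i\,\pi_*\,r\langle\tau^i\rangle=0.
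\end{equation}
But the boundary of a simplex is not zero.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Conclusion}\label{conclusion}

Bergfalk's proof also exhibits a particular nonzero element of $\lim^{n+1}\bP_{n+1}(\omega_n)$, defined from the section that his basis determines. Proposition \ref{noretract} shows that every section yields one.

\begin{cor}
Let $\cf(X)=\aleph_n$, and let $\mathbf{s}$ be any section of $\bd_{n+1}:\bP_{n+1}\to\bd_{n+1}\bP_{n+1}$; one exists by Theorem \ref{main}. Then $\mathbf{s}\,\bd_{n+1}$ represents a nonzero element of $\lim^{n+1}\bP_{n+1}$.
\end{cor}

\begin{proof}
Compute this group by applying $\mathrm{Hom}(\,\cdot\,,\bP_{n+1})$ to the resolution (\ref{res}). Clearly $\mathbf{s}\,\bd_{n+1}$ is a cocycle. If it were a coboundary $\mathbf{g}\,\bd_{n+1}$, with $\mathbf{g}:\bP_n\to\bP_{n+1}$, then $\mathbf{r}=\bd_{n+1}\mathbf{g}$ would contradict Proposition \ref{noretract}.
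\end{proof}

The explicit recursions of \cite{Ber} have a further purpose, which our argument does not serve: they lead to the higher walks studied there and in \cite{Ber24}. Our argument is also confined to linear orders, whereas Mitchell later extended his theorem to directed sets \cite{Mit73}. Linearity enters Lemma \ref{freeset} through the existence of upper bounds for all sets of size less than the cofinality.

\begin{quest}
Is there a version of Lemma \ref{freeset} for directed sets which gives the lower bound of \cite{Mit73} as directly?
\end{quest}

\appendix

\section{Earlier arguments and their relation to this one}

The closest precedent for Section \ref{free} is the argument of Osofsky and Mitchell \cite{Oso,Mit72}, outlined in \cite[Appendix A]{Ber}. Assuming $\bd_n\bP_n$ projective, it finds an initial segment of smaller cofinality which is closed under a section. It then constructs a retraction onto the corresponding subsystem, introduces a cone subsystem with a second retraction, and concludes by a diagram chase that $\bd_{n-1}\bP_{n-1}$ is projective over the segment. Our set $Y$ and point $w$ correspond to that segment and the apex of that cone. The same two choices, closing off a smaller set and fixing a point outside it, drive the proof of Kuratowski's theorem \cite{Kur}. What we add is the observation that these choices can all be made from the supports alone. The map $\pi$ then takes the place of the intermediate systems and retractions.

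Bergfalk's lower bound \cite[\S\S5--6 and Appendix B]{Ber} passes through recursively defined functions $\mathtt{f}_n$. These are first shown to be well defined and coherent modulo finite differences. They are then shown to be nontrivial by locating copies of $\mathtt{f}_{n-1}$ within $\mathtt{f}_n$ and pressing down. Later constructions of nontrivial coherent families appear in \cite{Ber24} and \cite{CL}. Lambie-Hanson and Momblona Rodr\'iguez \cite{LM} analyze $\lim^{n+1}$ at cofinality $\aleph_n$ by means of generalized Mittag-Leffler conditions. Two arguments for different statements are also related in spirit to ours. Aoki \cite{Aok} gives a short counting proof that a punctured product of one-point compactifications has nonzero top cohomology, and \cite[\S8]{BBMT} uses simplicial cycles to refute a partition hypothesis on $\omega_n$.

In Section \ref{cones}, we proceed along a well-ordering and solve a problem of one dimension less at each stage. This is the usual way of proving Goblot's theorem; see, for instance, \cite[\S2]{CL}. Bergfalk's bases have the same structure: a lemma in \cite[\S4]{Ber} identifies their links at limit points of a club with bases of one dimension less. We have taken that property as the definition, and replaced the verification of independence and spanning by facts (A)--(C).

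\end{document}
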